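# The Least Favorable Distribution for Testing a Common Ordering of Many Treatments, with Applications to Qualitative Interactions and State-Trace Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collection of treatments has no qualitative interaction when it is ranked in the same way in every sub-population. The same hypothesis is the single-process model of state-trace analysis. Gail and Simon found the least favorable distribution of its likelihood ratio statistic for two treatments, but with more treatments the statistic has been calibrated by resampling. In this paper, we determine the least favorable distribution when the number of treatments is large. For $I$ treatments and $J$ sub-populations, we give an explicit law, with mean $I\{J-3/4-1/(2\pi)\}$, that dominates the null distribution in every finite table and for all variances. We then show that, in balanced designs, staircase-shaped configurations of means attain this law asymptotically. The resulting test is therefore always valid and is asymptotically exact. In contrast, the direct extension of the Gail–Simon critical value, the chi-squared critical value for interaction, and the plug-in bootstrap all have size tending to one.

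## 1 Introduction

Many studies compare a number of treatments in each of several sub-populations. Differences in the size of treatment effects can often be removed by changing the scale of measurement. A change in the *ranking* of the treatments cannot, and it is called a qualitative, or cross-over, interaction.

The hypothesis of a common ranking arises in several fields. Plant breeders ask whether genotypes are ordered identically in all environments (Baker, 1988). In state-trace analysis, psychologists ask whether several outcomes order the experimental conditions identically, as they must if each is an increasing function of one latent process (Bamber, 1979; Dunn and Kalish, 2018). When cases are randomly assigned to judges, the monotonicity assumption of Imbens and Angrist (1994) implies that the judges are ordered identically in every subgroup of cases. In the first and last examples, treatments typically far outnumber sub-populations.

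Our objective is to calibrate the likelihood ratio test of this hypothesis. Gail and Simon (1985) did so for two treatments. For more treatments, Kalish et al. (2016) showed how to compute the statistic, and they approximated its null distribution by a bootstrap. To our knowledge, the least favorable null distribution has remained unknown.

In this paper, we find this distribution when there are many treatments. It gives a critical value that is valid in every table and requires no resampling. With two sub-populations, this critical value is asymptotically 45% smaller than the one supplied by classical order-restricted inference. It is also 9% larger than the critical value of the ordinary test for interaction, and we show that this excess cannot be avoided.

## 2 Background

### 2.1 Notation

We observe independent estimates
$$
Y_{ij}\sim N(\theta_{ij},\sigma_{ij}^2),\qquad i=1,\dots,I,\quad j=1,\dots,J,
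$$
where $I,J\ge2$, rows index treatments, and columns index sub-populations. The variances are positive and known. We call the design *balanced* if $\sigma_{ij}$ does not depend on $i$. In that case we rescale the columns so that $\sigma_{ij}=1$.

A subset of $\mathbb R^J$ is a *chain* if any two of its points are ordered coordinatewise. The null region is
$$
\Theta_0=\{\theta:\ \text{the rows }\theta_1,\dots,\theta_I\text{ form a chain}\}.
$$
Equivalently, one permutation of the treatments makes every column nondecreasing. The likelihood ratio statistic is
$$
T=\min_{a\in\Theta_0}\sum_{i,j}(Y_{ij}-a_{ij})^2/\sigma_{ij}^2 .
$$

We write $|\cdot|$ for the Euclidean norm, $d(z,S)$ for the distance from $z$ to a set $S$, and $\le_{st}$ for stochastic order. We put $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The standard normal density and upper tail probability are $\phi$ and $\bar\Phi$.

### 2.2 Testing Composite Null Hypotheses

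The test that rejects when $T>t$ has size
$$
\rho(t)=\sup_{\theta\in\Theta_0}\mathbb P_\theta(T>t).
$$
An upper bound on $\rho$ gives a valid test, and a matching lower bound shows that its critical value cannot be reduced.

The region $\Theta_0$ is a union of $I!$ convex cones and is not convex. Its vertex $\theta=0$ therefore need not be least favorable. Likelihood ratio statistics can have nonstandard laws at singular points of such regions (Drton, 2009), and the supremum must also account for all points near them.

### 2.3 Existing Methodology

Consider a balanced design. Let $\mathcal C$ be the cone of nondecreasing vectors in $\mathbb R^I$, and let $D=d^2(Z,\mathcal C)$ for standard normal $Z$. Then $D$ has the mixture law $\chi^2_{I-N}$, where $N$ is a sum of independent Bernoulli variables with means $1,1/2,\dots,1/I$ (Robertson, Wright and Dykstra, 1988, Chapter 2). Write $V_k$ for a sum of $k$ independent copies of $D$. Standard arguments, recalled in the Appendix, give
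$$
\mathbb P(V_{J-1}>t)\le\rho(t)\le\mathbb P(V_J>t).\tag{1}
$$
The upper bound treats the ordering as known. The lower bound arises when one column reveals the ordering and the other columns are constant. For $J=2$ and large $I$, the corresponding critical values differ by a factor of two.

Gail and Simon (1985) proved that the lower bound in (1) is exact when $I=2$. One might expect this to hold for all $I$. One might at least expect the larger law $\chi^2_{(I-1)(J-1)}$, that of the ordinary test for interaction, to be conservative. Both expectations turn out to be false.

Other approaches do not determine $\rho$. Azzalini and Cox (1984) use the strongest cross-over in a $2\times2$ sub-table in place of $T$. Flammarion, Mao and Rigollet (2019) study estimation of a matrix with monotone columns and an unknown row order.

## 3 Proposed Methodology

### 3.1 A Bound on the Null Distribution

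Under the null hypothesis, the rows of $\theta$ lie on a monotone curve. Projecting each row of $Y$ onto this curve produces a point of $\Theta_0$. The problem thus reduces to asking how far a normal vector can be from a monotone curve through its mean.

The extreme curve is a right-angled corner. Let
$$
L=\{(p,q):p,q\ge0,\ pq=0\},
$$
and, for independent standard normal $Z_1,Z_2$, define
$$
\xi=d^2\{(Z_1,Z_2),L\}=(Z_1)_-^2+(Z_2)_-^2+\min\{(Z_1)_+,(Z_2)_+\}^2 .
$$
Its mean is
$$
\kappa=\frac54-\frac1{2\pi}\approx1.091,
$$
whereas a straight line would give mean one.

**Lemma 1.** *Let $\Gamma\subset\mathbb R^J$ be closed. Suppose that, for each $r\ge0$, it contains points $x,x'$ with $|x|=|x'|=r$ and $\langle x,x'\rangle\le0$. If $Z$ is standard normal, then $d^2(Z,\Gamma)\le_{st}\xi+\chi^2_{J-2}$, where the summands are independent.*

Let $\xi_1,\dots,\xi_I$ be copies of $\xi$ and set
$$
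W=\xi_1+\dots+\xi_I+\chi^2_{I(J-2)},
$$
with all terms independent.

**Proposition 1.** *For all $I,J\ge2$, all variances, and all $\theta\in\Theta_0$, we have $T\le_{st}W$.*

The proposed test rejects when $T$ exceeds the $1-\alpha$ quantile $t^W_\alpha$ of $W$. This quantile depends only on $I$, $J$ and $\alpha$. We describe its calculation in the Appendix.

**Remark 1.** Suppose that the variances are known up to a common factor $\sigma^2$, which is estimated independently by $\hat\sigma^2\sim\sigma^2\chi^2_\nu/\nu$. By Proposition 1, the studentized statistic is dominated by $W/(\chi^2_\nu/\nu)$, with independent numerator and denominator.

### 3.2 Least Favorable Configurations

Proposition 1 uses a fixed curve, while $T$ optimizes over all curves, so the bound may seem wasteful. If all rows sit at a single corner, the fitted curve does improve on the true one by moving the corner outward.

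A staircase prevents this. Consider a horizontal step with many rows at each end. The rows at its left end pull the curve upward, and those at its right end pull it downward. A monotone curve cannot follow both. When neighboring corners carry nearly equal numbers of rows, the two effects cancel and the corners are held in place.

To define the configuration, suppose that $J\le I$ and that $I$ is large. Let $m=\lfloor(IJ)^{1/3}\rfloor$ and $d_\ell=\min(\ell,m+1-\ell)$. Choose $\beta$ so that
$$
\sum_{\ell=1}^m(1+\beta d_\ell^2)=I,
$$
and round each summand up or down to obtain integers $n_1,\dots,n_m$ with sum $I$. Divide the rows into consecutive groups of these sizes. Give every row of group $\ell$ the mean $\mu_\ell$, where $\mu_1=0$ and
$$
\mu_{\ell+1}-\mu_\ell=\begin{cases}I^2e_1,&\ell\text{ odd},\\ I^2e_2,&\ell\text{ even}.\end{cases}
$$
Here $e_1,e_2$ are the first two coordinate vectors of $\mathbb R^J$. We denote the resulting matrix by $\theta^*\in\Theta_0$.

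**Proposition 2.** *There is an absolute constant $C$ such that, in a balanced design with $I\ge C$ and $2\le J\le I$, for every $t$,*
$$
0\le\mathbb P(W>t)-\rho(t)\le\mathbb P(W>t)-\mathbb P_{\theta^*}(T>t)
\le C\left\{\frac{\log^8I}{(IJ)^{1/6}}+\sqrt{\frac JI}\,\log^3I\right\}.
$$
*In particular, the proposed test has size tending to $\alpha$ whenever*
$$
I\to\infty\quad\text{and}\quad J\log^6I/I\to0.\tag{2}
$$

Thus $W$ matches the fluctuations of the worst-case null law as well as its location. The main step of the proof is an inequality for a single corner that holds simultaneously over all fitted curves. Its linear terms nearly cancel when we sum over the staircase.

### 3.3 Failure of Chi-Squared and Bootstrap Calibration

Let $\hat\theta$ attain the minimum defining $T$. The plug-in bootstrap recomputes the statistic from $\hat\theta+Z^*$, where $Z^*$ is an independent standard normal table. It rejects when $T$ exceeds the conditional $1-\alpha$ quantile of the recomputed statistic.

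**Proposition 3.** *Consider balanced designs with $\theta=\theta^*$, and fix $\alpha\in(0,1)$.*

*(i) Under (2), the tests that refer $T$ to $V_{J-1}$ or to $\chi^2_{(I-1)(J-1)}$ reject with probability tending to one.*

*(ii) For fixed $J$ and $I\to\infty$, the plug-in bootstrap rejects with probability tending to one.*

The bootstrap is known to be unreliable at boundaries (Andrews, 2000). Here it fails because fitting spreads the rows along the arms of each corner, where their expected distance from the curve is smaller. Part (ii) concerns the plug-in scheme just defined. We make no claim about the more elaborate scheme of Kalish et al. (2016).

### 3.4 A Combined Test

When there are few treatments and many sub-populations, the upper bound in (1) is better than Proposition 1. Let $t^V_\alpha$ be the $1-\alpha$ quantile of $V_J$. We can use the smaller of the two critical values without any correction.

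**Proposition 4.** *In a balanced design, the test that rejects when $T>\min(t_\alpha^W,t_\alpha^V)$ has size at most $\alpha$. Its size tends to $\alpha$ under (2), and also whenever $J/I\to\infty$.*

Table 1 compares the locations of the reference laws.

**Table 1.** Means of the reference laws for $J=2$.

| $I$ | Lower bound $V_1$ | Proposed bound $W$ | Classical bound $V_2$ |
|---:|---:|---:|---:|
| 10 | 7.1 | 10.9 | 14.1 |
| 50 | 45.5 | 54.5 | 91.0 |
| 1000 | 992.5 | 1090.8 | 1985.0 |

## 4 Discussion

We have identified the asymptotically least favorable distribution for testing that many treatments are ordered identically in all sub-populations. The worst case differs in kind from the two-treatment case. Two columns take turns revealing the ordering, and each row then contributes more than the $J-1$ degrees of freedom suggested by counting dimensions.

The results have limits. Validity holds in every finite table, but exactness is asymptotic and is proved for balanced designs. The test can be conservative for small $I$, and we do not determine $\rho$ exactly for a fixed $I\ge3$. Proposition 4 also does not establish exactness when the order of $J$ lies between $I/\log^6I$ and $I$. Finally, we assume independent estimates, so repeated-measures designs require further work.

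## Appendix

Unless stated otherwise, $c$ and $C$ are positive absolute constants whose values may change between occurrences.

### Theoretical Results for the Upper Bound

**Proof of Lemma 1.** Embed $L$ in the first two coordinates of $\mathbb R^J$. Then
$$
d^2(Z,L)=|Z|^2-\max(Z_1,Z_2,0)^2
$$
has the law of $\xi+\chi^2_{J-2}$. Fix $t\ge0$ and condition on $|Z|$. If $|Z|^2\le t$, both $d^2(Z,\Gamma)$ and $d^2(Z,L)$ are at most $t$, since both sets contain the origin.

Otherwise put $r=(|Z|^2-t)^{1/2}$. Choose unit vectors $e,e'$ at an angle of at least $\pi/2$ with $re,re'\in\Gamma$. We have $|Z-re|^2\le t$ exactly when $\langle Z,e\rangle\ge r$. Hence
$$
\{d^2(Z,\Gamma)\le t\}\supset\{\langle Z,e\rangle\ge r\}\cup\{\langle Z,e'\rangle\ge r\}.
$$
The event $\{d^2(Z,L)\le t\}$ is the same union for two orthogonal unit vectors.

The probability of this union is nondecreasing in the angle between the vectors. Indeed, given the length of the projection of $Z$ onto a plane containing them, the projection is uniform on a circle, and the two events are arcs of equal length centered in the directions $e$ and $e'$. Integrating over $|Z|$ proves the lemma. ∎

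**Proof of Proposition 1.** Join the rows of $\theta$ in increasing order by line segments. Extend the two ends by rays in the directions $-(1,\dots,1)$ and $(1,\dots,1)$. The result is a closed chain $\Gamma$.

Let $\Gamma_i$ be obtained from $\Gamma-\theta_i$ by dividing coordinate $j$ by $\sigma_{ij}$. It consists of two unbounded curves starting at the origin, one in the nonnegative orthant and one in the nonpositive orthant. It therefore satisfies the assumption of Lemma 1.

Any table whose rows lie on $\Gamma$ belongs to $\Theta_0$. With $Z_{ij}=(Y_{ij}-\theta_{ij})/\sigma_{ij}$, this gives $T\le\sum_i d^2(Z_i,\Gamma_i)$. The summands are independent, so Lemma 1 completes the proof. ∎

### Theoretical Results for a Single Corner

A *path* is a curve in $[0,\infty)^2$ that descends the vertical axis from infinity, makes finitely many moves to the right or downward, and leaves along the horizontal axis. The corner $L$ is a path.

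Every path $\Gamma$ meets the diagonal at a single point $(h,h)$, and its points satisfy
$$
\min(p,q)\le h\le\max(p,q).
$$
Its Hausdorff distance from $L$ is at most $\sqrt2h$. Consequently, $g(z)=d^2(z,\Gamma)-d^2(z,L)$ satisfies
$$
|g(z)|\le3h(|z|+h).\tag{3}
$$

For $w=(u,v)$ and bivariate standard normal $Z$, let $F(\Gamma,w)=\mathbb E\,d^2(Z,\Gamma+w)$. In the next lemma and its proof, $s$ and $t$ are the absolute values of two independent standard normal variables, and
$$
\lambda=\tfrac12\,\mathbb E\{s+s\,\mathbf 1(s>t)\}>0.
$$

**Lemma 2.** *There are $c>0$ and $\delta\in(0,1)$ such that, for every path $\Gamma$:*

*(i) $F(\Gamma,w)\ge\kappa+\lambda(u+v)+c\min(|w|^2,1)$ for all $w$;*

*(ii) $F(\Gamma,w)-F(L,w)\ge ch$ whenever $|w|\le\delta$.*

**Proof of Lemma 2.** We first prove (i). We average the squared distances from the four points $(\pm s,\pm t)$ to $\Gamma+w$. The points $(-s,t)$ and $(s,-t)$ contribute at least $(s+u)_+^2$ and $(t+v)_+^2$.

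Let $(p,q)$ and $(p',q')$ be nearest points to $(s,t)$ and $(-s,-t)$. Since the curve is decreasing, either $q\le q'$ or $p\le p'$. In the first case, the two squared distances sum to at least
$$
(t-q)^2+(t+q')^2+(s+p')^2\ge2t^2+s^2+2su+p'^2+q'^2 .
$$
In the second case, they sum to at least $2s^2+t^2+2tv+p'^2+q'^2$. Therefore
$$
4F(\Gamma,w)\ge\mathbb E\big[(s+u)_+^2+(t+v)_+^2+s^2+t^2+\min(t^2+2su,\,s^2+2tv)+p'^2+q'^2\big].\tag{4}
$$

On $\{s>t\}$, the minimum in (4) equals
$$
t^2+2su-\{2su-2tv-(s^2-t^2)\}_+,
$$
and there is a symmetric expression on $\{t>s\}$. We now use three facts:

- $(x+y-b)_+\le(x-b/2)_++(y-b/2)_+$;
- $p'^2+q'^2\ge u_+^2+v_+^2$;
- $\mathbb E\min(s^2,t^2)=1-2/\pi$.

They give
$$
4\{F(\Gamma,w)-\kappa-\lambda(u+v)\}\ge G(u)+G(v),
$$
where $G(u)=B(u)+u_+^2-K(u)$ and
$$
\begin{aligned}
B(u)&=\mathbb E\{(s+u)_+^2-s^2-2su\}=u^2-\mathbb E(s+u)_-^2,\\
K(u)&=\mathbb E\big[\{2su-(s^2-t^2)/2\}_+;\ s>t\big]+\mathbb E\big[\{-2su-(t^2-s^2)/2\}_+;\ t>s\big].
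\end{aligned}
$$
It suffices to show that $G(u)\ge0.06\min(u^2,1)$.

Suppose that $u\ge0$. Then $B(u)=u^2$, and the second term of $K$ vanishes. The integrand of the first is at most $s\{2u-(s-t)/2\}_+$. Condition on $t$ and use $2s\phi(s)\le2\phi(1)$ to obtain
$$
K(u)\le2\phi(1)\int_0^{4u}(2u-y/2)\,dy=8\phi(1)u^2\le1.94u^2 .
$$
Thus $G(u)\ge0.06u^2$.

Suppose that $u=-a<0$. Now the first term of $K$ vanishes. Given $s$, the variable $(t^2-s^2)/2$ has density at most $2\phi(s)/s$ on $(0,\infty)$. Hence
$$
K(-a)\le4a^2\,\mathbb E\{s\phi(s)\}=(2/\pi)a^2\le0.64a^2 .
$$
We also have
$$
K(-a)\le a\,\mathbb E\min(s,t)\le a(1-2/\pi)^{1/2}\le0.61a.
$$
For $a\le1$, we have $B(-a)\ge a^2-(2/\pi)^{1/2}a^3/3\ge0.73a^2$. Since $B$ is convex and $B(0)=0$, it follows that $B(-a)\ge0.73a$ for $a\ge1$. This proves (i).

Now we prove (ii), starting with $w=0$. Then $p'^2+q'^2\ge h^2$ in (4), so
$$
\mathbb Eg(Z)\ge h^2/4.\tag{5}
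$$
We next obtain a bound that is linear in $h$ when $h$ is small. Since $\Gamma$ lies in the positive quadrant and has $\max(p,q)\ge h$,
$$
g(-s,-t)\ge2h\min(s,t),\qquad g(s,-t)\ge0,\qquad g(-s,t)\ge0.\tag{6}
$$
We claim that, uniformly over paths as $h\to0$,
$$
\mathbb E[g(s,t)+g(s,-t);\ s>t]\ge-o(h).\tag{7}
$$

Fix $\eta>0$ and consider the compact set
$$
S_\eta=\{(s,t):t\ge0,\ t+2\eta\le s\le1/\eta\}.
$$
On this set, $(s,0)$ is the unique nearest point of $L$ to both $(s,t)$ and $(s,-t)$. By compactness and the Hausdorff bound, if $h$ is small enough in terms of $\eta$, the nearest points of $\Gamma$ to both have first coordinates in $(s-\eta,s+\eta)$.

Take also $h<\eta$. For $y\ge\eta$, let $Q(y)=\max\{q:(y,q)\in\Gamma\}$. This function is nonincreasing and takes values in $[0,h]$. On $S_\eta$, we obtain
$$
g(s,t)\ge-2tQ(s-\eta),\qquad g(s,-t)\ge2tQ(s+\eta).
$$
Moreover,
$$
\int_{2\eta}^\infty\{Q(s-\eta)-Q(s+\eta)\}\,ds\le2\eta h .
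$$
The density of $s$ and the mean of $t$ are at most one, so $S_\eta$ contributes at least $-4\eta h$ to (7). By (3), for $h\le1$ the rest of $\{s>t\}$ contributes at least $-h\epsilon(\eta)$, where $\epsilon(\eta)\to0$ as $\eta\to0$. This proves (7).

The same argument applies to $g(s,t)+g(-s,t)$ on $\{t>s\}$. Together with (6), it gives $\mathbb Eg(Z)\ge ch$ for small $h$. Combining this with (5), we have $\mathbb Eg(Z)\ge ch(1+h)$ for all $h$.

Finally, integrating (3) against the difference of the two normal densities shows that
$$
|\mathbb Eg(Z-w)-\mathbb Eg(Z)|\le C|w|h(1+h),\qquad |w|\le1 .
$$
Since $F(\Gamma,w)-F(L,w)=\mathbb Eg(Z-w)$, part (ii) follows for small enough $\delta$. ∎

Call a family of points $y_i=(p_i,q_i)$ *decreasing* if $(p_i-p_k)(q_i-q_k)\le0$ for all $i,k$. The next lemma is a sample version of Lemma 2.

**Lemma 3.** *Let $R$ be sufficiently large, let $n\le e^R$, and let $Z_1,\dots,Z_n$ be independent bivariate standard normal vectors. With probability at least $1-e^{-cR^2}$, every decreasing family $y_1,\dots,y_n\in[-R,R]^2$ satisfies*
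$$
\sum_i|Z_i-y_i|^2\ge\sum_id^2(Z_i,L)+n\lambda(u+v)+\frac c{R^2}\Big\{n(u^2+v^2)+\sum_id^2(y_i,L)\Big\}-CR^8,
$$
*where $u=\min_ip_i$ and $v=\min_iq_i$.*

**Proof of Lemma 3.** The event $\max_i|Z_i|\le R$ fails with probability at most $ne^{-R^2/2}$. On this event the inequality is trivial for $n\le R^6$, because its right side is negative when $C$ is large. Suppose therefore that $n>R^6$, and put $\epsilon=R^6/n$.

Round every coordinate of every $y_i$ down to a multiple of $\epsilon$. The family remains decreasing, and each side of the inequality changes by at most $CnR\epsilon=CR^7$. Let $w=(u,v)$ be computed from the rounded family. Joining its points by moves to the right and downward shows that they lie on $\Gamma+w$, where $\Gamma$ is a path along the grid that agrees with $L$ outside $[0,2R+1]^2$.

There are at most $Cn^2$ possible $w$. There are at most $\exp(CR/\epsilon)=\exp(CnR^{-5})$ possible pairs $(\Gamma,w)$. We have $d(y_i,L)\le|w|+h\le CR$, so it suffices to prove, for all these pairs,
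$$
\sum_i\{d^2(Z_i,\Gamma+w)-d^2(Z_i,L)\}\ge n\lambda(u+v)+cn\min(|w|^2+h^2,1)-R^2.\tag{8}
$$

We use Hoeffding's inequality for sub-Gaussian variables (Vershynin, 2018, Section 2.6) in the following form. If $|f(z)|\le b(1+|z|)$, then for $x>0$,
$$
\mathbb P\Big\{\sum_if(Z_i)\le n\,\mathbb Ef(Z)-x\Big\}\le2\exp\{-cx^2/(nb^2)\}.
$$

If $|w|>\delta$, the summand in (8) has $b=CR^2$. By Lemma 2(i), its mean is at least $\lambda(u+v)+c$. Thus (8) fails with probability at most $2\exp(-cnR^{-4})$.

If $|w|\le\delta$, write the summand as
$$
g(Z_i-w)+\{d^2(Z_i,L+w)-d^2(Z_i,L)\}.
$$
The first term vanishes when $h=0$. Otherwise it has $b=CRh$ by (3), and mean at least $ch$ by Lemma 2(ii). Its sum is at least $cnh/2$, except with probability $2\exp(-cnR^{-2})$.

The second term does not depend on $\Gamma$, and it vanishes when $w=0$. Otherwise it has $b=C|w|$, and mean at least $\lambda(u+v)+c|w|^2$ by Lemma 2(i). Taking $x=cn|w|^2/2+R^2$, we find that its sum is at least
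$$
n\lambda(u+v)+cn|w|^2/2-R^2,
$$
except with probability $2\exp(-cR^2)$. These two bounds imply (8).

By a union bound, the probability that (8) fails for some pair is at most
$$
2\exp(CnR^{-5}-cnR^{-4})+Cn^2e^{-cR^2}.
$$
Since $R^6<n\le e^R$, this has the required form for large $R$. ∎

### Theoretical Results for the Staircase

Put $R=\log I$ and $Z=Y-\theta^*$, and define
$$
\Delta=(IJ)^{1/3}R^8+JR^3 .
$$
For a row $i$ in group $\ell$ and $z\in\mathbb R^J$, define local coordinates
$$
O_iz=\begin{cases}(-z_2,z_1),&\ell\text{ odd},\\(-z_1,z_2),&\ell\text{ even}.\end{cases}
$$
Let $L_i=\{z:O_iz\in L,\ z_j=0\text{ for }j\ge3\}$. Then
$$
T_0=\sum_id^2(Z_i,L_i)
$$
has exactly the law of $W$. Let $x_i=\hat\theta_i-\theta^*_i$.

**Lemma 4.** *Under the conditions of Proposition 2, with probability at least $1-1/I$,*
$$
T_0\ge T\ge T_0+\frac c{R^2}\sum_id^2(x_i,L_i)-C\Delta.\tag{9}
$$

**Proof of Lemma 4.** We first record properties of the group sizes. We have $m\le I^{2/3}$ and $\sum_\ell d_\ell^2\asymp IJ$. Hence $\beta\asymp1/J$ and $n_\ell\asymp1+d_\ell^2/J$. Also $|n_{\ell+1}-n_\ell|\le2+3\beta d_\ell$. It follows that
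$$
n_1,n_m\le C,\qquad|n_{\ell+1}-n_\ell|\le C\sqrt{n_\ell}.\tag{10}
$$
At least $c(d_\ell-1)^3/J$ rows precede group $\ell$, and the same bound holds for the rows that follow it. So, if $k$ is at least the smaller of these two counts,
$$
n_\ell\le C(1+J^{-1/3}k^{2/3}).\tag{11}
$$

We work on the event where the following statements hold:

- all $|Z_{ij}|\le R$;
- Lemma 3 holds for the vectors $O_iZ_i$ in each group;
- for every $j$ and $\ell$, the sum of $Z_{ij}$ over the rows after group $\ell$ is at most $R$ times the square root of their number in absolute value, and likewise for the rows before group $\ell$.

This event fails with probability at most $CI^2e^{-cR^2}\le1/I$.

*Constraints on the fit.* Since $T\le|Z|^2$, every $|x_{ij}|$ is at most $2|Z|\le2IR$. This is less than half the step length $I^2$. Each fitted row of group $\ell+1$ therefore exceeds each fitted row of group $\ell$ in the coordinate of the step. Because the fitted rows form a chain, we obtain:

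(a) within each group, the $x_i$ form a chain;

(b) if $i$ is in group $\ell$ and $k$ is in group $\ell+1$, then $x_{ij}\le x_{kj}$ for every $j$ other than the coordinate of the step.

Conversely, if a table $x$ with entries in $[-2R,2R]$ satisfies (a) and (b), then $\theta^*+x\in\Theta_0$. Nearest points of $L_i$ to $Z_i$ form such a table, so $T\le T_0$.

Truncating entries to $[-R,R]$ preserves (a) and (b). It strictly improves the fit if it changes any entry. Hence the minimizer satisfies $|x_{ij}|\le R$.

*The first two columns.* By (a), the points $O_ix_i$ in group $\ell$ form a decreasing family. Let $u_\ell$ and $v_\ell$ be their smallest first and second coordinates. By (b),
$$
u_\ell+v_{\ell+1}\ge0 .
$$
Using (10), we obtain
$$
\begin{aligned}
\sum_\ell n_\ell(u_\ell+v_\ell)
&=n_1v_1+n_mu_m+\sum_{\ell<m}\{n_{\ell+1}(u_\ell+v_{\ell+1})+(n_\ell-n_{\ell+1})u_\ell\}\\
&\ge-CR-C\sum_\ell\sqrt{n_\ell}\,|u_\ell| .
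\end{aligned}
$$
Now sum Lemma 3 over the groups. Completing the square shows that its term $cR^{-2}n_\ell u_\ell^2$ absorbs $C\sqrt{n_\ell}|u_\ell|$, at a cost of at most $CR^2$ per group. Thus
$$
\sum_i|O_iZ_i-O_ix_i|^2\ge\sum_id^2(O_iZ_i,L)+\frac c{R^2}\sum_id^2(O_ix_i,L)-CmR^8.\tag{12}
$$

*The remaining columns.* We adapt the usual level-set argument for isotonic regression. Fix $j\ge3$ and $\tau>0$, and suppose that $\{i:x_{ij}>\tau\}$ has $k\ge1$ elements. By (b), this set consists of part of one group $\ell$ together with all later groups. By (11), the sum of $Z_{ij}$ over it is at most
$$
R\sqrt k+Rn_\ell\le CR\,\psi(k),\qquad\psi(k)=k^{1/2}+J^{-1/3}k^{2/3}.
$$
Let $a_1\ge\dots\ge a_I$ be the values $(x_{ij})_+$ in decreasing order. Integrating over $\tau$ and applying the Cauchy–Schwarz inequality gives
$$
\sum_iZ_{ij}(x_{ij})_+\le CR\sum_ka_k\{\psi(k)-\psi(k-1)\}
\le CR\,(R+J^{-2/3}I^{1/3})^{1/2}\Big(\sum_ix_{ij}^2\Big)^{1/2}.
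$$
The same bound holds for $-\sum_iZ_{ij}(x_{ij})_-$, using earlier groups in place of later ones. Therefore
$$
\sum_i(Z_{ij}-x_{ij})^2\ge\sum_iZ_{ij}^2+\frac12\sum_ix_{ij}^2-CR^2(R+J^{-2/3}I^{1/3}).
$$
Summing over $j\ge3$ and adding (12) proves (9). ∎

**Proof of Proposition 2.** The first two inequalities follow from Proposition 1 and $\theta^*\in\Theta_0$. By Lemma 4,
$$
\mathbb P(W>t)-\mathbb P_{\theta^*}(T>t)\le1/I+\mathbb P(t<W\le t+C\Delta).
$$
The variable $W$ is a sum of $I$ independent copies of $\xi+\chi^2_{J-2}$. Each has variance of order $J$ and third absolute central moment at most $CJ^{3/2}$. By the Berry–Esseen theorem, the last probability is at most $C\{\Delta/\sqrt{IJ}+1/\sqrt I\}$. This gives the stated bound. The law of $W$ is continuous, so taking $t=t_\alpha^W$ proves the last assertion. ∎

### Theoretical Results for Other Calibrations

**Proof of Proposition 3.** We first prove (i). Under (2), Lemma 4 gives
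$$
T=I(J-2+\kappa)+o_p(I).
$$
The $1-\alpha$ quantile of $\chi^2_{(I-1)(J-1)}$ is $I(J-1)+o(I)$, and that of $V_{J-1}$ is no larger. Since $\kappa>1$, the claim follows.

Now we prove (ii). Constants may depend on $J$. Let
$$
M(a)=\mathbb E\,d^2\{(a+Z_1,Z_2),L\},
$$
where here $Z_1,Z_2$ are independent standard normal scalars. We first show that
$$
\sup_{a\ge\eta}M(a)<\kappa\qquad\text{for every }\eta>0.\tag{13}
$$
The function $f(s)=\mathbb E\,d^2\{(s,Z_2),L\}$ has derivative $2s$ for $s<0$ and $2s\bar\Phi(s)$ for $s>0$. Thus
$$
e^{a^2/2}M'(a)=\int f'(s)\phi(s)e^{as}\,ds
$$
is strictly increasing in $a$. So $M'$ changes sign at most once, from negative to positive. Since $M(0)=\kappa$ and $M(a)\to1<\kappa$ as $a\to\infty$, (13) follows.

Let $x_i^0$ be a nearest point of $L_i$ to $x_i$. By (9),
$$
\sum_i|x_i-x_i^0|^2=o_p(I).\tag{14}
$$
Also, with probability tending to one,
$$
\sum_i(|Z_i|^2-|Z_i-x_i|^2)\ge|Z|^2-T_0=(2-\kappa)I+o_p(I).
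$$
Each term on the left is at most $\min(|Z_i|^2,2|Z_i||x_i|)$. If $k$ rows have $|x_i|>2\eta$, the left side is therefore at most
$$
4\eta\sum_i|Z_i|+\Big(k\sum_i|Z_i|^4\Big)^{1/2}.
$$
For a small fixed $\eta$, this forces $k\ge cI$ with probability tending to one. By (14), a positive fraction of the rows then have $|x_i^0|\ge\eta$.

Let $T^*$ be the bootstrap statistic. With probability tending to one, all entries of $x+Z^*$ lie in $[-2R,2R]$. Projecting its rows onto the $L_i$ then gives a feasible fit, as in the proof of Lemma 4. By the triangle inequality and (14),
$$
\sqrt{T^*}\le\Big\{\sum_id^2(x_i^0+Z_i^*,L_i)\Big\}^{1/2}+o_p(\sqrt I).
$$
Given the data, these summands are independent and bounded by $|Z_i^*|^2$. Their means are $J-2+M(|x_i^0|)$. By (13) and Chebyshev's inequality, the bootstrap quantile is at most $I(J-2+\kappa-c)$ with probability tending to one. Since $T=I(J-2+\kappa)+o_p(I)$, the result follows. ∎

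**Proof of Proposition 4.** We first verify (1). Relabel the rows so that every column $\theta_{\cdot j}$ lies in $\mathcal C$. Then $\theta_{\cdot j}+\mathcal C\subset\mathcal C$, and so
$$
T\le\sum_jd^2(Y_{\cdot j}-\theta_{\cdot j},\mathcal C),
$$
which has the law of $V_J$. For the lower bound, take the first column of $\theta$ to be $(A,2A,\dots,IA)$ and the other columns to be zero. For each realization of the noise, the fitted order is forced once $A$ is large. Then $T=\sum_{j\ge2}d^2(Y_{\cdot j},\mathcal C)$, which has the law of $V_{J-1}$.

Both critical values are valid and nonrandom, so the smaller one is valid. Under (2), exactness follows from Proposition 2.

Suppose instead that $J/I\to\infty$. The mixture representation of $D$ gives
$$
\mathbb ED\le I,\qquad \operatorname{Var}D\ge2\,\mathbb E(I-N)\ge I/2,\qquad \mathbb E|D-\mathbb ED|^3\le CI^{3/2}.
$$
Hence $V_J$ is asymptotically normal with standard deviation of order $\sqrt{IJ}$. Removing one summand changes it by $O_p(I)=o_p(\sqrt{IJ})$. Thus $\mathbb P(V_{J-1}>t_\alpha^V)\to\alpha$, and (1) completes the proof. ∎

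### Calculation of the Critical Value

Conditioning on the quadrant containing $(Z_1,Z_2)$ shows that $\xi$ is a mixture of $\chi^2_2$, $\chi^2_1$, and the minimum of two independent $\chi^2_1$ variables. The weights are $1/4$, $1/2$ and $1/4$. Hence, for $t\ge0$,
$$
\mathbb P(\xi>t)=\tfrac14e^{-t/2}+\bar\Phi(\sqrt t)+\bar\Phi(\sqrt t)^2 .
$$
Integration in polar coordinates gives $\mathbb E\xi=\kappa$ and $\mathbb E\xi^2=17/4-2/\pi$. It also gives, for $s\ge0$ and $b=(1+2s)^{1/2}$,
$$
\mathbb Ee^{-sW}=b^{-I(J-2)}\left(\frac1{4b^2}+\frac1{2b}+\frac{\arctan b}{\pi b}\right)^I .
$$
The quantile $t_\alpha^W$ can be found by inverting this transform or by simulating $W$ directly. Neither method requires solving the optimization problem that defines $T$.
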